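\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OM}{\mathcal{O}(M)}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cl}{c\`adl\`ag}

\title{Developments of $\Delta$-semimartingales:\\ large jumps, sharp regularity and explosion}
\author{Claude}
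\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study horizontal lifts, anti-developments and developments of semimartingales on a Riemannian manifold whose jumps are described by a connection rule. Okazaki proved the correspondence between these processes for compact manifolds, small jumps, and smooth rules inducing the Levi-Civita connection. We prove it on every Riemannian manifold, for jumps of any size, and for every rule whose second derivatives satisfy Osgood's condition near the diagonal. This condition is sharp: for every modulus of continuity that violates it, both existence and uniqueness of developments can fail. We also give a necessary and sufficient condition for the absence of explosion. For geodesic jumps, the condition is the existence of an exhaustion function with bounded gradient and Hessian bounded above, and it is equivalent to martingale completeness. This answers a question of Mari and Pessoa.
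\end{abstract}

\section{Introduction and main theorems}

Stochastic development turns a continuous semimartingale on $\R^d$ into a horizontal process on a frame bundle, and hence into a semimartingale on the base manifold. Horizontal lifts and anti-developments reverse the construction; see \cite{Shi,Eme,Hsu}. For discontinuous processes one must first decide which tangent vector represents a jump. Pontier and Estrade \cite{PE} treated jumps whose endpoints are joined by a unique minimal geodesic. Jumps along arbitrary prescribed geodesics were treated by Mijatovi\'c and Mramor \cite[Theorem 2.19]{MM} for complete linear connections, and by Okazaki \cite[Theorem 1.3]{Oka} for complete Riemannian manifolds. The jumps given by Picard's connection rules \cite{Pic} need not follow geodesics. Such jumps occur in the study of non-local harmonic maps \cite{Oka24,Oka26}. For them, the correspondence was obtained in \cite[Theorem 1.4]{Oka}, by means of Cohen's equations \cite{Coh}, under four assumptions: the manifold is compact, the rule is smooth, it induces the Levi-Civita connection, and the jumps are small. Our purpose is to determine which assumptions are really needed, and when the non-explosion hypothesis of \cite[Theorem 1.3 (1)]{Oka} can be dropped.

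All filtered probability spaces satisfy the usual conditions, and equality of processes means indistinguishability. Let $(M,g)$ be a connected Riemannian manifold of dimension $d$, not necessarily complete, with Levi-Civita connection $\nabla$ and orthonormal frame bundle $\pi\colon\OM\to M$. We write $\theta$ for the connection form, $\mathfrak{s}$ for the solder form, $(\be_k)$ for the standard basis of $\R^d$, and $L_k(u)$ for the horizontal lift of $u\be_k$ to $u$. Repeated indices are summed.

A \emph{connection rule} is a Borel map $\gamma\colon M\times M\to TM$, of class $C^2$ near the diagonal, with $\gamma(x,y)\in T_xM$, $\gamma(x,x)=0$ and $d\gamma(x,\cdot)_x=\mathrm{id}$. It induces a torsion-free connection $\nabla^\gamma$, which may differ from $\nabla$. A \emph{$\Delta$-semimartingale} $(\Delta X,X)$ is a semimartingale together with jump directions $\Delta X_t\in T_{X_{t-}}M$, and $\int\phi_-\,dX$ denotes its It\^o integral for $\nabla^\gamma$. These notions are recalled in Section \ref{prelim}. By the inverse function theorem, $\gamma$ maps some open neighborhood $\cN$ of the diagonal $C^2$-diffeomorphically onto an open neighborhood $\cV$ of the zero section. We take $\cN$ so small that each pair $(x,y)\in\cN$ is joined by a unique minimal geodesic, depending smoothly on $(x,y)$. Let $P_{x,y}$ be the parallel transport along it.

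The direction of a large jump need not determine its endpoint. We record the missing information in a mark, in the spirit of the jump data of \cite{MM}.

\begin{dfn}\label{system}
A \emph{jump system} for $\gamma$ consists of a standard Borel space $E$ with a distinguished point $o$, a Borel set $D\subset TM\times E$, and Borel maps which assign to $(v,e)\in D$, $v\in T_xM$, a point $\ell(v,e)\in M$ and a linear isometry $\tau(v,e)\colon T_xM\to T_{\ell(v,e)}M$. We require that, for some $\cN$ as above, $\cV\times\{o\}\subset D$ and
\[
\ell(\gamma(x,y),o)=y,\qquad \tau(\gamma(x,y),o)=P_{x,y}\qquad\text{for }(x,y)\in\cN .
\]
A \emph{mark process} is an optional $E$-valued process $(\kappa_t)_{t>0}$ which differs from $o$ at only finitely many times in each bounded interval. A \emph{marked $\Delta$-semimartingale} $(\Delta X,X,\kappa)$ is a $\Delta$-semimartingale with a mark process such that $(\Delta X_t,\kappa_t)\in D$ and $X_t=\ell(\Delta X_t,\kappa_t)$ for all $t>0$.
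\end{dfn}

The two settings of \cite{Oka} correspond to the following systems.
\begin{itemize}
\item[(G)] \emph{The geodesic system.} Here $\gamma(x,y)=\exp_x^{-1}y$ near the diagonal, $E=\{o\}$, $D$ is the domain of $\exp$, $\ell=\exp$, and $\tau(v)$ is the parallel transport along $t\mapsto\exp tv$.
\item[(C)] \emph{The canonical system of an arbitrary rule $\gamma$.} Extend $P_{x,y}$ to a Borel family of isometries indexed by $M\times M$. Put $E=\{o\}\sqcup M$ and
\[
D=(\cV\times\{o\})\cup\{(\gamma(x,y),y)\mid (x,y)\notin\cN\},
\]
with $\ell=y$ and $\tau=P_{x,y}$ on the second set. \emph{Every} $M$-valued semimartingale $X$ carries exactly one marking: $\Delta X=\gamma(X_-,X)$, and $\kappa$ records the endpoints of the jumps outside $\cN$.
\end{itemize}

\begin{dfn}\label{lift}
\begin{itemize}
\item[(1)] A \emph{horizontal lift} of $(\Delta X,X,\kappa)$ is an $\OM$-valued semimartingale $U$ with
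\[
\pi U=X,\qquad U_t=\tau(\Delta X_t,\kappa_t)U_{t-}\ \ (t>0),\qquad \int\theta\circ dU=0,
\]
where $\Delta U_t$ is the horizontal lift of $\Delta X_t$ to $U_{t-}$. The \emph{anti-development} is the $\R^d$-valued semimartingale $Z=\int U_-^{-1}\,dX$.
\item[(2)] Let $\zeta>0$ be a stopping time. A process $(\Delta X,X,U)$ on $[0,\zeta)$ is a \emph{development} of $(Z,\kappa)$ if there are stopping times $0<R_n\uparrow\zeta$ such that the relations in (1) hold for the processes stopped strictly before $R_n$. This stopping means that, from time $R_n$ on, $X,U,Z$ are frozen at their left limits (which must exist), $\Delta X=0$ and $\kappa=o$.
\end{itemize}
\end{dfn}

When we speak of the anti-development of a semimartingale $X$ without mentioning marks, we refer to the system (C).

\begin{dfn}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. A rule is \emph{of class $C^{2,\omega}$} if, near the diagonal, its second derivatives in charts locally have a modulus of continuity $C\omega$. It is an \emph{Osgood rule} if this holds for some $\omega$ with
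\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
\end{dfn}

For instance, every rule which is $C^3$ near the diagonal is an Osgood rule.

\begin{thm}\label{main}
Fix a connection rule $\gamma$ on $M$, a jump system for $\gamma$, and an $\cF_0$-measurable frame $U_0$.
\begin{itemize}
\item[(1)] Every marked $\Delta$-semimartingale with $X_0=\pi U_0$ has a unique horizontal lift $U$ starting at $U_0$. For every adapted \cl\ $T^*M$-valued process $\phi$ above $X$,
\begin{equation}\label{integral}
\int\phi_-\,dX=\int\langle\phi_-,U_-\be_k\rangle\,dZ^k .
\end{equation}
In particular, $(\Delta X,X)$ is a $\nabla^\gamma$-martingale if and only if $Z$ is a local martingale.
\item[(2)] Suppose that $\gamma$ is an Osgood rule. Let $Z$ be an $\R^d$-valued semimartingale with $Z_0=0$ and let $\kappa$ be a mark process. Then $(Z,\kappa)$ has a development starting at $U_0$, on an interval $[0,\zeta)$, of which every other such development is a restriction. Almost surely on $\{\zeta<\infty\}$, exactly one of the following occurs:
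\begin{itemize}
\item[] \emph{killing:} $U_{\zeta-}$ exists and $(U_{\zeta-}\Delta Z_\zeta,\kappa_\zeta)\notin D$;
\item[] \emph{explosion:} $X([0,\zeta))$ is not relatively compact.
\end{itemize}
Hence $(\Delta X,X,\kappa)\mapsto(Z,\kappa)$ is a bijection from the marked $\Delta$-semimartingales starting at $\pi U_0$ onto the pairs with $\zeta=\infty$.
\end{itemize}
\end{thm}

Applied to (C), this extends \cite[Theorem 1.4]{Oka} to all semimartingales on all Riemannian manifolds, whatever connection $\gamma$ induces. It also shows that $X$ is determined by $U_0$, $Z$ and the marks of its large jumps. Applied to (G), it gives the geodesic correspondence without completeness. Part (1) is proved by the classical reduction to a linear equation in the structure group. For (2) we build the coefficient of an equation on $\OM$ from the local inverse of $\gamma$, as in \cite{Oka}, where this idea is traced to Maillard-Teyssier. On compact manifolds we obtain the optimal bound on the jumps. Write $B_\rho=\{v\in TM\mid |v|\le\rho\}$.

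\begin{cor}\label{compact}
Let $M$ be compact and let $\gamma$ be an Osgood rule. In the following statements the filtered space and $U_0$ are arbitrary.
\begin{itemize}
\item[(1)] The map $X\mapsto Z$ is always a bijection onto the $\R^d$-valued semimartingales starting at $0$ if and only if every $\gamma(x,\cdot)\colon M\to T_xM$ is bijective.
\item[(2)] Let $\gamma$ be continuous and put $\delta_*=\sup\{\delta\mid B_\delta\subset\gamma(M\times M)\}$. Every semimartingale $Z$ with $Z_0=0$ and $|\Delta Z|\le\delta_*$ is an anti-development. This is false for every larger constant.
\end{itemize}
\end{cor}

Our second theorem shows that \eqref{osgood} cannot be weakened. In particular, the correspondence fails for general $C^2$ rules, and for $C^{2,\alpha}$ rules with any $\alpha<1$, even when the induced connection is flat.

\begin{thm}\label{sharp}
Let $\omega$ be a modulus which violates \eqref{osgood}. There is a rule $\gamma$ of class $C^{2,\omega}$ on $\R^3$, inducing the Euclidean connection, such that each $\gamma(x,\cdot)$ is a $C^2$-diffeomorphism onto $T_x\R^3$ and the following hold when $U_0$ is the standard frame at the origin.
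\begin{itemize}
\item[(1)] On some filtered space, there is an $L^2$-bounded martingale which is the anti-development of two different semimartingales.
\item[(2)] On some filtered space, there is an $L^2$-bounded martingale starting at $0$ which is not the anti-development of any semimartingale.
\end{itemize}
The jumps of both martingales can be made uniformly as small as we please.
\end{thm}

It remains to decide when explosion occurs. In the next two theorems, statements about all developments refer to all filtered spaces and all initial frames.

\begin{thm}\label{explosion}
Consider a jump system for an Osgood rule. Suppose that $\ell(v):=\ell(v,o)$ is defined and continuous on $B_\rho$ for some $\rho\in(0,1]$. Then no development explodes if and only if there is a smooth proper function $f\colon M\to[0,\infty)$ such that
\begin{equation}\label{lyap}
|df|\le1,\qquad f(\ell(v))\le f(x)+\langle df(x),v\rangle+|v|^2\quad(x\in M,\ v\in B_\rho\cap T_xM).
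\end{equation}
\end{thm}

\begin{thm}\label{complete}
For the geodesic system, the following are equivalent.
\begin{itemize}
\item[(i)] The development of every semimartingale has $\zeta=\infty$.
\item[(ii)] $M$ is martingale complete: the development of every continuous local martingale has $\zeta=\infty$.
\item[(iii)] There is a smooth proper function $f\colon M\to[0,\infty)$ with $|df|\le1$ and $\nabla df\le g$.
\end{itemize}
\end{thm}

Thus the non-explosion hypothesis in \cite[Theorem 1.3 (1)]{Oka} is superfluous exactly on the manifolds satisfying (iii). The implication (iii)$\Rightarrow$(ii) is due to \'Emery \cite[Proposition 5.37]{Eme}. Mari and Pessoa \cite{MP1} related such functions to viscosity forms of the Hessian maximum principle, and asked in \cite[Section 1.3]{MP2} whether \'Emery's condition is equivalent to martingale completeness. The implication (ii)$\Rightarrow$(iii) shows that it is. As in their work, the exhaustion is obtained by stacking bounded functions. Ours are value functions of a discrete control problem, which lets us produce an exploding martingale when the construction fails.

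The paper is arranged as follows. In Section \ref{prelim} we recall the stochastic integrals, express developments by an equation on $\OM$, and solve the local form of that equation. Section \ref{proofs} contains the proofs of the theorems and ends with a description of all martingales on spheres for the projection rule. A smoothing argument is deferred to Section \ref{appendix}.

\section{Preliminaries on stochastic integrals and equations with jumps}\label{prelim}

We use the calculus of \cite{Pic}; see also \cite[Section 2]{Oka}. A $\Delta$-semimartingale on a manifold is a semimartingale $Y$ with an optional process $\Delta Y_t\in T_{Y_{t-}}$, $\Delta Y_0=0$, such that $\Delta Y-\gamma(Y_-,Y)$ is absolutely summable on bounded intervals, for one and hence every rule $\gamma$. Equivalently, the sum
\[
J_t(F)=\sum_{0<s\le t}\{F(Y_s)-F(Y_{s-})-\langle dF(Y_{s-}),\Delta Y_s\rangle\}
\]
converges absolutely for every smooth $F$. Then $\sum_{s\le t}|\Delta Y_s|^2<\infty$. For the vector-valued processes $Z,W,B$ below, $\Delta$ denotes the ordinary jump.

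For real semimartingales put $\int H\circ dK=\int H_-\,dK+\frac12[H,K]^c$. The Stratonovich integral of $1$-forms along $(\Delta Y,Y)$ is linear and satisfies
\begin{equation}\label{strat}
\int dF\circ dY=F(Y)-F(Y_0)-J(F),\qquad
\int F\alpha\circ dY=\int F(Y)\circ d\Big(\int\alpha\circ dY\Big).
\end{equation}
Every $1$-form is a finite sum $F_a\,dG^a$, so these rules determine the integral. They show that its jumps are $\langle\alpha,\Delta Y\rangle$ and that it is compatible with pullback by smooth maps.

Define a continuous symmetric tensor $S$ on $M$ by $\gamma(x,\exp_xv)=v+\frac12S(v,v)+o(|v|^2)$. Then $\nabla^\gamma df=\nabla df-df\circ S$, so that
\begin{equation}\label{taylor}
f(y)=f(x)+\langle df,v\rangle+\tfrac12\nabla^\gamma df(v,v)+o(|v|^2),\qquad v=\gamma(x,y),\ y\to x .
\end{equation}
The It\^o integral along $(\Delta X,X)$ is determined by linearity, by the rule $\int H_-\phi_-\,dX=\int H_-\,d(\int\phi_-\,dX)$, and by
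\begin{equation}\label{ito}
\int df(X_-)\,dX=f(X)-f(X_0)-\frac12\int\nabla^\gamma df(X_-)\,d[X,X]^c-J(f).
\end{equation}
One calls $(\Delta X,X)$ a $\nabla^\gamma$-martingale if all the integrals $\int\phi_-\,dX$ are local martingales. If also $\Delta X=\gamma(X_-,X)$, one calls $X$ a $\gamma$-martingale.

Fix a jump system and set $\varphi(u,z)=\tau(uz,o)u$ for $uz\in\cV$. This map is $C^2$, and
\begin{equation}\label{phi}
\varphi(u,0)=u,\qquad \frac{\partial\varphi}{\partial z^k}(u,0)=L_k(u).
\end{equation}
Suppose that a semimartingale $U$ satisfies $U_t=\tau(U_{t-}z_t,\kappa_t)U_{t-}$, where $z$ is optional and square summable on bounded intervals. Then $U_s=\varphi(U_{s-},z_s)$ for all but finitely many $s\le t$. By \eqref{phi}, the directions $\Delta U=z^kL_k(U_-)$ make $U$ a $\Delta$-semimartingale. In particular, the integral in Definition \ref{lift} makes sense.

Define functions $S^m_{kl}$ on $\OM$ by $S(u\be_k,u\be_l)=S^m_{kl}(u)\,u\be_m$, and put $\cA_{kl}=L_kL_l-S^m_{kl}L_m$. For $f\in C^\infty(M)$,
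\begin{equation}\label{project}
L_k(f\circ\pi)(u)=\langle df,u\be_k\rangle,\qquad \cA_{kl}(f\circ\pi)(u)=\nabla^\gamma df(u\be_k,u\be_l).
\end{equation}

\begin{lem}\label{equation}
Let $\kappa$ be a mark process, $Z$ an $\R^d$-valued semimartingale with $Z_0=0$, and $U$ an $\OM$-valued semimartingale. Then $U$ is a horizontal lift of a marked $\Delta$-semimartingale $(\Delta X,X,\kappa)$ with anti-development $Z$ if and only if
\begin{equation}\label{jump}
(U_{t-}\Delta Z_t,\kappa_t)\in D,\qquad U_t=\tau(U_{t-}\Delta Z_t,\kappa_t)U_{t-}\qquad(t>0)
\end{equation}
and, for all $F\in C^\infty(\OM)$,
\begin{equation}\label{sde}
\begin{split}
F(U_t)-F(U_0)={}&\int_0^tL_kF(U_-)\,dZ^k+\frac12\int_0^t\cA_{kl}F(U_-)\,d[Z^k,Z^l]^c\\
&+\sum_{0<s\le t}\{F(U_s)-F(U_{s-})-L_kF(U_{s-})\Delta Z_s^k\}.
\end{split}
\end{equation}
In that case $X=\pi U$, $\Delta X=U_-\Delta Z$, and \eqref{integral} holds.
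\end{lem}

\begin{proof}
Take $z=U_-^{-1}\Delta X$ under the first condition and $z=\Delta Z$ under the second. In both cases $\Delta U=z^kL_k(U_-)$ makes $U$ a $\Delta$-semimartingale, and $(U_-z,\pi U,\kappa)$ is a marked $\Delta$-semimartingale.

For a semimartingale $W$ with $W_0=0$, the two identities $\int\theta\circ dU=0$ and $W=\int\mathfrak{s}\circ dU$ together are equivalent to
\begin{equation}\label{H}
\int dF\circ dU=\int L_kF(U)\circ dW^k\qquad\text{for all }F .
\end{equation}
Indeed, $dF-L_kF\,\mathfrak{s}^k$ is a combination of the components of $\theta$ with smooth coefficients. Conversely, \eqref{H} and \eqref{strat} give $\int\alpha\circ dU=\int\langle\alpha,L_k\rangle(U)\circ dW^k$ for every $1$-form $\alpha$. Note that $\Delta W=z$ in this situation. Next, \eqref{H} is equivalent to
\begin{equation}\label{Hito}
F(U)-F(U_0)=\int L_kF(U_-)\,dW^k+\frac12\int L_kL_lF(U_-)\,d[W^k,W^l]^c+J(F)\quad\text{for all }F,
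\end{equation}
since either statement gives $[G(U),W^l]^c=\int L_kG(U_-)\,d[W^k,W^l]^c$ for every smooth $G$. The substitution
\[
Z^m=W^m+\frac12\int S^m_{kl}(U_-)\,d[W^k,W^l]^c
\]
preserves jumps and brackets. It is therefore invertible, and it turns \eqref{Hito} into \eqref{sde}.

It remains to show that a process $Z$ satisfying \eqref{sde}, with $\Delta Z=z$, is the anti-development. By \eqref{sde} and \eqref{project},
\[
\int b(X_-)\,d[X,X]^c=\int b(U_-\be_k,U_-\be_l)\,d[Z^k,Z^l]^c
\]
for $b=df_1\otimes df_2$, and hence for every continuous $2$-tensor $b$. Comparing \eqref{ito} with \eqref{sde} for $F=f\circ\pi$, we get \eqref{integral} for $\phi=df(X)$, and hence for all $\phi$. Taking for $\phi$ the components of $U^{-1}$ completes the proof.
\end{proof}

Osgood-type conditions for stochastic equations go back to Yamada and Watanabe \cite{YW}. We need the following version for a general driving semimartingale.

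\begin{lem}\label{local}
Let $\omega$ be a modulus satisfying \eqref{osgood}, and let $Z$ be an $\R^d$-valued semimartingale with bounded jumps. Let $a_k,b_{kl}\colon\R^p\to\R^p$ be bounded, let $c\colon\R^p\times\R^d\to\R^p$ be Borel, and suppose that
\begin{gather*}
|a_k(y)-a_k(y')|\le C|y-y'|,\qquad |b_{kl}(y)-b_{kl}(y')|\le C\omega(|y-y'|),\\
|c(y,z)|\le C|z|^2,\qquad |c(y,z)-c(y',z)|\le C|z|^2\omega(|y-y'|).
\end{gather*}
For every $\cF_0$-measurable $Y_0$ there is a unique adapted \cl\ solution of
\begin{equation}\label{euclid}
Y=Y_0+\int a_k(Y_-)\,dZ^k+\int b_{kl}(Y_-)\,d[Z^k,Z^l]^c+\sum_{0<s\le\cdot}c(Y_{s-},\Delta Z_s).
\end{equation}
\end{lem}

\begin{proof}
By concavity, $r\le C\omega(r)$ on $[0,1]$. We may thus replace $\omega(r)$ by $\omega(r)+r$ and assume $\omega(r)\ge r$. Write $Z=Z_0+N+V$, where $N$ is a locally square integrable martingale and $V$ is predictable of finite variation. Let $\widetilde Q$ be the compensator of $\sum_k[Z^k,Z^k]$, and put
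\[
A_t=t+\sum_k\langle N^k\rangle_t+\mathrm{Var}(V)_t+\widetilde Q_t,\qquad T_r=\inf\{t\mid A_t\ge r\}\quad(r>0).
\]
The times $T_r$ are positive and predictable, and they tend to infinity with $r$. Set $\|Y\|_r=\E\sup_{t<T_r}|Y_t|$, and let $\cT Y$ be the right-hand side of \eqref{euclid}.

Let $Y,Y'$ be adapted and \cl, and put $\delta_t=\sup_{s\le t}|Y_s-Y_s'|$. Let $T<T_r$ be a stopping time, so that $A_T<r$. Lenglart's inequality \cite{Len} states that $\E\sup_{t\le T}|K_t|\le3\,\E\langle K\rangle_T^{1/2}$ for a real locally square integrable martingale $K$ with $K_0=0$. It gives
\begin{align*}
\E\sup_{t\le T}|\cT Y_t-\cT Y'_t|
&\le C\,\E\Big(\delta_T\int_0^T\delta_-\,dA\Big)^{1/2}+C\,\E\int_0^T\omega(\delta_-)\,dA\\
&\le\frac12\E\delta_T+C'\,\E\int_0^T\omega(\delta_-)\,dA .
\end{align*}
The last integral equals $\int_0^{A_T}\omega(\delta_{T_q-})\,dq$. We apply Jensen's inequality and let $T$ run through a sequence announcing $T_r$. This yields
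\begin{equation}\label{contract}
\|\cT Y-\cT Y'\|_r\le\frac12\|Y-Y'\|_r+C'\int_0^r\omega(\|Y-Y'\|_q)\,dq .
\end{equation}
The bounds on the coefficients give, in the same way, $\|\cT Y-Y_0\|_r\le C(r+\sqrt r)$.

By \eqref{osgood}, a locally bounded measurable function $m\ge0$ with $m(r)\le2C'\int_0^r\omega(m(q))\,dq$ vanishes. Taking $m(r)=\|Y-Y'\|_r$ for two solutions proves uniqueness. For existence, let $Y^0\equiv Y_0$ and $Y^{n+1}=\cT Y^n$. By \eqref{contract} and Fatou's lemma, $m(r)=\limsup_{n,n'\to\infty}\|Y^n-Y^{n'}\|_r$ satisfies the same inequality. Hence $Y^n$ converges for every $\|\cdot\|_r$ to an adapted \cl\ process $Y$, and \eqref{contract} shows that $\cT Y=Y$.
\end{proof}

For localization we use \emph{good covers} of a manifold. These are countable, locally finite open covers $(O_j')$ and $(O_j)$ with $O_j$ relatively compact and $\overline{O'_j}\subset O_j$. Each $\overline{O_j}$ can be taken inside a member of any prescribed open cover. Put $j(y)=\min\{j\mid y\in O'_j\}$. If a sequence $(y_n)$ converges, then $j(y_n)$ takes finitely many values, and
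\begin{equation}\label{cover}
y_{n+1}\in O_{j(y_n)}\quad\text{for all large }n,
\end{equation}
because the limit lies in $\overline{O'_j}$ for each $j$ that occurs infinitely often.

\section{Proofs of Theorems \ref{main}, \ref{sharp}, \ref{explosion} and \ref{complete}}\label{proofs}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{compact}}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Take a good cover of $M$ such that $\OM$ has a smooth section near each $\overline{O_j}$. Let $T_0=0$ and $T_{n+1}=\inf\{t>T_n\mid X_t\notin O_{j(X_{T_n})}\}$. By \eqref{cover}, $T_n\uparrow\infty$. The value $U_{T_{n+1}}$ is prescribed by $U_{T_{n+1}-}$, and $\int\theta\circ dU$ has no jumps. It therefore suffices to prove existence and uniqueness on each $[T_n,T_{n+1})$. After shifting time, fixing $j$, and stopping strictly before $T_{n+1}$, we may assume that $X$ stays in a compact subset of the domain of a section $\sigma$.

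Write $U=\sigma(X)R$ with $R\in O(d)$, and put
\[
B=\int\sigma^*\theta\circ dX,\qquad q_t=\sigma(X_t)^{-1}\tau(\Delta X_t,\kappa_t)\sigma(X_{t-})\in O(d).
\]
In this trivialization $R\theta=(\sigma^*\theta)R+dR$. Thus the $R$-component of $\Delta U$ is $-\Delta B\,R_-$. By \eqref{phi}, $q_s=I-\Delta B_s+O(|\Delta X_s|^2)$ for all but finitely many $s\le t$. Since $R$ is invertible, $\int\theta\circ dU=0$ is equivalent to $\int R\theta\circ dU=0$. By \eqref{strat}, the conditions on $U$ therefore amount to
\[
R=R_0-\int(\circ\,dB)\,R+\sum_{s\le\cdot}(q_s-I+\Delta B_s)R_{s-},
\]
which includes the jump condition $R_t=q_tR_{t-}$. In It\^o form this is the linear equation
\[
dR=d\Lambda\,R_-,\qquad \Lambda=-B+\frac12[B,B]^c+\sum_{s\le\cdot}(q_s-I+\Delta B_s),
\]
where brackets are formed with the matrix product. It has a unique matrix-valued solution. Since $B^\top=-B$ and $q^\top q=I$, we have $\Lambda+\Lambda^\top+[\Lambda^\top,\Lambda]=0$. So $R^\top R$ is constant, and $R$ stays in $O(d)$.

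Formula \eqref{integral} follows from Lemma \ref{equation}. Its integrands are locally bounded, which gives the assertion about martingales.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Lemma \ref{equation}, we have to solve \eqref{jump} and \eqref{sde}.

\emph{The local equation.} The class $C^{2,\omega}$ is locally stable under composition and inversion, since $\omega(Cr)\le C\omega(r)$ for $C\ge1$ and $r\le C\omega(r)$ for bounded $r$. After shrinking $\cN$, the map $\varphi$ is therefore $C^{2,\omega}$, and $S$ locally has modulus $C\omega$. Take a good cover of $\OM$ with each $\overline{O_j}$ inside a chart. Let $\chi_j$ be smooth, compactly supported in that chart, and equal to $1$ on $\overline{O_j}$. Choose $\rho_j>0$ such that $\varphi(u,z)$ is defined and lies in the chart when $u$ is near $\operatorname{supp}\chi_j$ and $|z|\le\rho_j$. In these coordinates set
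\[
a_k=\chi_jL_k,\qquad b_{kl}=\tfrac12\chi_j\cA_{kl}(\mathrm{id}),\qquad
c(u,z)=\chi_j(u)\mathbf{1}_{\{|z|\le\rho_j\}}\big(\varphi(u,z)-u-z^kL_k(u)\big).
\]
These coefficients satisfy the hypotheses of Lemma \ref{local}, because
\[
\varphi(u,z)-u-z^kL_k(u)=\int_0^1(1-s)\,\partial_z^2\varphi(u,sz)(z,z)\,ds .
\]
As long as $U$ stays in $\overline{O_j}$, $\kappa=o$ and $|\Delta Z|\le\rho_j$, It\^o's formula shows that \eqref{jump} and \eqref{sde} together are equivalent to \eqref{euclid}.

\emph{Construction.} Let $T_0=0$. Suppose that $U$ is defined on $[0,T_n]$, and put $j=j(U_{T_n})$. Let $Y$ solve \eqref{euclid} from time $T_n$, with initial value $U_{T_n}$ and with the jumps larger than $\rho_j$ removed from $Z$. Set
\[
T_{n+1}=\inf\{t>T_n\mid Y_t\notin O_j\ \text{ or }\ |\Delta Z_t|>\rho_j\ \text{ or }\ \kappa_t\ne o\}>T_n,
\]
and $U=Y$ on $[T_n,T_{n+1})$. If $T_{n+1}<\infty$, then $U_{T_{n+1}-}\in\overline{O_j}$. If moreover the first condition in \eqref{jump} holds at $T_{n+1}$, we define $U_{T_{n+1}}$ by the second and continue. In the remaining cases we stop and put $T_m=T_{n+1}$ for all $m>n$. This gives a development on $[0,\zeta)$, where $\zeta=\lim T_n$. If the construction stops at a finite time, killing occurs.

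\emph{The lifetime.} Let $\Omega'$ be the event that $T_n<\zeta<\infty$ for all $n$ and $X([0,\zeta))$ is relatively compact. We must show that $\Prob(\Omega')=0$. On $\Omega'$ the set $U([0,\zeta))$ is relatively compact too, since $O(d)$ is compact. Let $F\in C_c^\infty(\OM)$. Extend the integrands in \eqref{sde} by zero outside the predictable set $\bigcup_n(0,T_n]$. They are bounded, so both integrals have finite limits at $\zeta$ on $\{\zeta<\infty\}$. On $\Omega'$, all but finitely many terms of the sum are $O(|\Delta Z_s|^2)$. Thus $F(U_t)$ converges as $t\uparrow\zeta$. Using countably many $F$ which separate points, we see that $U_{\zeta-}$ exists almost surely on $\Omega'$.

Then only finitely many indices $j(U_{T_n})$ occur. For large $n$, the time $T_{n+1}$ is therefore caused neither by a mark nor by a large jump of $Z$. Hence $U_{T_{n+1}}=Y_{T_{n+1}}\notin O_{j(U_{T_n})}$, which contradicts \eqref{cover}.

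\emph{Uniqueness.} Let $U'$ be another development starting at $U_0$, and let $R$ be one of its stopping times in Definition \ref{lift} (2). Suppose inductively that, on $\{T_n<R\}$, we have $T_n<\zeta$ and $U'=U$ on $[0,T_n]$. On this event, let $T'$ be the minimum of $R$ and the time defined like $T_{n+1}$ with $U'$ in place of $Y$. Stopped strictly before $T'$, the processes $U'$ and $Y$ solve the same equation \eqref{euclid}. They thus agree on $[T_n,T')$, and $T'\le T_{n+1}$. If $T'<R$, then \eqref{jump} holds for $U'$ at $T'$. It follows that $T'=T_{n+1}$, that $U$ is not killed at this time, and that $U'_{T'}=U_{T'}$.

By induction, $U'=U$ on $[0,R\wedge\zeta)$ and $U$ is not killed before $R$. It does not explode before $R$ either, since $U'$ is \cl\ on $[0,R)$. Hence $R\le\zeta$, as required. The last assertion of the theorem follows from this and part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
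Put $D=\gamma(M\times M)$. Suppose that $\gamma$ is bijective or continuous. Then $D$ is Borel, and there is a Borel map $\ell\colon D\to M$ with $\gamma(x,\ell(v))=v$ for $v\in D\cap T_xM$. In the first case this is the Lusin--Souslin theorem. In the second it is the existence of Borel sections for continuous surjections of compact metric spaces \cite{Kec}. We may take $\ell$ to be the local inverse on $\cV$. With $E=\{o\}$ and $\tau(v)=P_{x,\ell(v)}$ we get a jump system whose lifts and anti-developments agree with those of (C).

Explosion is impossible. There is no killing if $D=TM$. Nor is there killing in case (2) when $|\Delta Z|\le\delta_*$, because $D$ is then closed and contains $B_{\delta_*}$. If $\gamma$ is bijective, every semimartingale belongs to this system. Theorem \ref{main} now gives the positive assertions.

If $\gamma(x,y)=\gamma(x,y')$ with $y\ne y'$, then the paths which jump at time $1$ from $x$ to $y$ and to $y'$ have the same anti-development. Finally, let $v\in T_xM\setminus D$, let $U_0=u$ be a frame at $x$, and let $Z$ be $u^{-1}v$ times a standard Poisson process, with first jump time $T$. Suppose that $Z$ is the anti-development of $X$, and let $R>0$ be the first time at which $(X_-,X)\notin\cN$. By uniqueness, $U=u$ on $[0,R\wedge T)$. On $\{T\le R\}$ we get $\gamma(x,X_T)=v$, which is impossible. But $\Prob(T\le R)=\E[R\wedge T]>0$. This proves the remaining assertions.
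\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Write points of $\R^3=\R\times\C$ as $x=(x^1,w)$. The rule will be such that many small jumps in the first coordinate move $w$ along a prescribed vector field. Put
\[
r_k=4^{-k},\qquad N_k=\Big\lceil\frac1{r_k\omega(r_k)}\Big\rceil\qquad(k\ge0).
\]
Since $\sum_kr_k/\omega(r_k)\le\frac43\int_0^1dr/\omega(r)<\infty$, we have
\begin{equation}\label{summable}
\sum_kN_kr_k^2<\infty .
\end{equation}
Let $a_1=1/8$ and $a_2=-1/8$. Choose smooth maps $G_0,\dots,G_3\colon\C\to\C$, compactly supported in $\{|q|<3\}$, such that $G_0(0)=0$, $G_0=3/4$ on $[1/4,1]$, and, for $q=\xi+i\eta$ with $|q|\le2$,
\[
G_j(q)=K\big((\xi-a_j)(1-\xi^2)-i\eta\big)\quad(j=1,2),\qquad G_3(q)=i\pi q .
\]
We take $K$ so large that, for $j=1,2$, the time-one flow of $G_j$ maps
\[
H_j^\pm=\{|q|\le3/4,\ \pm(\operatorname{Re}q-a_j)\ge1/16\}
\]
into the disc of radius $1/16$ about $\pm1$. The time-one flow of $G_3$ is $q\mapsto-q$ on $\{|q|\le2\}$.

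Pick distinct $\lambda_0,\dots,\lambda_3\in(1/2,2)$ and even smooth functions $\chi_0,\dots,\chi_3$, supported in $\{1/2<|s|<2\}$, with $\chi_j(\lambda_i)=\delta_{ij}$. Define
\[
h(w,s)=\sum_{k\ge0}\frac{r_k}{N_k}\sum_{j=0}^3\chi_j\Big(\frac s{r_k}\Big)G_j\Big(\frac w{r_k}\Big),\qquad
\gamma(x,y)=y-x-\big(0,h(w,y^1-x^1)\big).
\]
The terms $h_k$ of the sum over $k$ have disjoint supports, and $|D^ih_k|\le Cr_k^{2-i}\omega(r_k)$ for $i\le3$. Thus the series converges in $C^2$. By concavity of $\omega$,
\[
|D^2h_k(p)-D^2h_k(p')|\le C\omega(r_k)\min\{1,|p-p'|/r_k\}\le C\omega(|p-p'|).
\]
At most two terms contribute for given $p,p'$, so $h$ is $C^{2,\omega}$. Moreover $h$ and its derivatives up to order two vanish at $s=0$. Hence $\gamma$ is a $C^{2,\omega}$ rule with $S=0$. The inverse of $\gamma(x,\cdot)$ is $v\mapsto x+v+(0,h(w,v^1))$, so we can take $\cN=\R^3\times\R^3$. Horizontal lifts keep the standard frame. By Lemma \ref{equation}, a semimartingale $X$ starting at $0$ has anti-development $Z=(Z^1,0)$ if and only if $X=(Z^1,w)$ with
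\begin{equation}\label{w}
w_t=\sum_{0<s\le t}h(w_{s-},\Delta Z^1_s).
\end{equation}

A \emph{block of type $j$ at level $k$} is a succession of $N_k$ jumps $\pm\lambda_jr_k$ of $Z^1$, with independent fair signs. It acts on $q=w/r_k$ by the $N_k$-th iterate of $\mathrm{id}+G_j/N_k$. This is an Euler scheme, and it converges uniformly to the time-one flow of $G_j$ as $k\to\infty$. We use at most two blocks at each level $k\ge k_0$, and place their jumps at deterministic times in $(t_{k+1},t_k)$, where $t_k=2^{-k}$. By \eqref{summable} and Doob's inequality, the sum of these jumps is an $L^2$-bounded \cl\ martingale $Z^1$ starting at $0$. Its jumps are bounded by $2r_{k_0}$, and $k_0$ may be as large as we wish.

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
Use one block of type $0$ at each level. Then $w\equiv0$ solves \eqref{w}. So does the deterministic function which increases by $3r_k/(4N_k)$ at each jump of level $k$. Indeed, during that level it passes from $r_{k+1}=r_k/4$ to $r_k$, so $w/r_k$ stays in $[1/4,1]$.
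\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
We adapt Tsirelson's argument \cite{Tsi}. At the beginning of level $k$, strictly after $t_{k+1}$, toss two further independent fair coins $j_k\in\{1,2\}$ and $\epsilon_k\in\{\pm1\}$. Run a block of type $j_k$, followed by a block of type $3$ if $\epsilon_k=-1$. We use the augmented filtration generated by all the coins and signs. Let $\Gamma^\pm=\{|q\mp1|<1/4\}$. For $k_0$ large and $k\ge k_0$, level $k$ maps $H_{j_k}^\pm$ into $\Gamma^{\pm\epsilon_k}$, and every $\mathrm{id}+G_j/N_k$ is a bijection of $\C$.

Suppose that $w$ is an adapted solution of \eqref{w}, and put $q_k=w_{t_k}/r_k$. Level $k$ takes $q_{k+1}/4$ to $q_k$. If $|q_k|\ge3$, then every step of the levels $k,k+1,\dots$ is a bijection fixing $w_{t_k}$. In that case $w$ is a nonzero constant on $(0,t_k]$, contrary to right continuity at $0$. Hence $|q_{k+1}/4|\le3/4$, and $q_{k+1}/4\in H_j^+\cup H_j^-$ for at least one $j\in\{1,2\}$. If $q_{k+1}\in\Gamma^\pm$, then $q_{k+1}/4\in H_1^\pm\cap H_2^\pm$. Since $j_k$ is independent of $q_{k+1}$, it follows that
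\[
\Prob(q_k\notin\Gamma^+\cup\Gamma^-)\le\tfrac12\Prob(q_{k+1}\notin\Gamma^+\cup\Gamma^-).
\]
All these probabilities therefore vanish.

Define $s_k\in\{\pm1\}$ by $q_k\in\Gamma^{s_k}$. Then $s_k=\epsilon_ks_{k+1}$, so $\E s_k=0$ for every $k$. For $n\ge k$ we have $s_k=\epsilon_k\cdots\epsilon_ns_{n+1}$, and $s_{n+1}$ is independent of the $\sigma$-field $\mathcal{G}_{k,n}$ generated by the levels $k,\dots,n$. Hence $\E[s_k\mid\mathcal{G}_{k,n}]=0$. But up to null sets, $s_k$ is measurable for $\bigvee_n\mathcal{G}_{k,n}$. Letting $n\to\infty$ gives $s_k=0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{explosion} and \ref{complete}}\label{walks}

Suppose that $\ell$ is defined and continuous on $B_\rho$. A \emph{step} at $x$ is a finitely supported probability measure $\mu$ on $B_\rho\cap T_xM$. It is \emph{symmetric} if $\mu=\frac12(\delta_v+\delta_{-v})$ for some $v$. Its cost is
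\[
c(\mu)=\Big|\int v\,\mu(dv)\Big|+\int|v|^2\,\mu(dv).
\]
For a function $h$ on $M$ and $\ep>0$ we consider the inequality
\begin{equation}\label{super}
\int h(\ell(v))\,\mu(dv)-h(x)\le\ep\,c(\mu).
\end{equation}

Let $\cM$ be either the class of all steps or the class of symmetric steps. A \emph{walk} from $x$ is a sequence $\xi_0=x$, $\xi_i=\ell(v_i)$, where the conditional law of $v_i$ given $v_1,\dots,v_{i-1}$ is a step $\mu_i\in\cM$ at $\xi_{i-1}$. Its total cost is $Q=\sum_ic(\mu_i)$. A walk of finite length has finitely many outcomes, and the step $\delta_0$ costs nothing. Such walks can therefore be stopped and concatenated freely.

Choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $M$, such that $\ell(v)\in K_{m+1}$ for every $v\in B_\rho$ based in $K_m$. Fix $\ep\in(0,1]$ and define
\[
h_n(x)=\sup\E\big[\mathbf{1}_{\{\xi_N\notin K_n\}}-\ep Q\big],
\]
where the supremum is over the walks from $x$ of all finite lengths $N$. Then $0\le h_{n+1}\le h_n\le1$, and $h_n=1$ outside $K_n$. By concatenation, $h_n$ satisfies \eqref{super} for all $\mu\in\cM$.

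\begin{lem}\label{dichotomy}
Suppose that $(h_n)$ is equicontinuous. Then either $h_n\to0$ locally uniformly, or there is an infinite walk with $\E Q<\infty$ whose range is, with positive probability, not relatively compact.
\end{lem}

\begin{proof}
The $h_n$ converge locally uniformly to some $h$. We claim that for all $x$, $m$ and $\delta>0$ there is a finite walk from $x$ with
\begin{equation}\label{stage}
\E\big[h(\xi_N)\mathbf{1}_{\{\xi_N\notin K_m\}}-\ep Q\big]\ge h(x)-\delta .
\end{equation}
This is trivial if $x\notin K_m$. Otherwise choose $n\ge m$ with $h_n\le h+\delta/2$ on $K_{m+1}$. Take a walk which is $\delta/2$-optimal for $h_n(x)$, and stop it when it first leaves $K_m$. The exit point $y$ lies in $K_{m+1}$, and the discarded part of the walk has conditional payoff at most $h_n(y)\le h(y)+\delta/2$. Outcomes which never leave $K_m$ receive no reward. Since $h_n(x)\ge h(x)$, the stopped walk satisfies \eqref{stage}.

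Now suppose that $h(x_0)>0$, and build a walk from $y_0=x_0$ in stages. At stage $m$ we run the walk in \eqref{stage} from $y_{m-1}$, with $\delta=2^{-m-1}h(x_0)$, and call its endpoint $y_m$. If $y_m\in K_m$, we stay there forever. Let $A_m=\{y_1\notin K_1,\dots,y_m\notin K_m\}$, and let $Q_m$ be the cost of the first $m$ stages. Summing the errors gives
\[
\E\big[h(y_m)\mathbf{1}_{A_m}-\ep Q_m\big]\ge h(x_0)/2 .
\]
As $h\le1$, we obtain $\Prob(\bigcap_mA_m)\ge h(x_0)/2$ and $\E Q\le1/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explosion}]
Suppose that $f$ satisfies \eqref{lyap}. By \eqref{taylor}, $\nabla^\gamma df\le2g$. For any development, \eqref{sde} and \eqref{project} then give, for $t<\zeta$,
\[
f(X_t)\le f(X_0)+\int_0^t\langle df,U_-\be_k\rangle\,dZ^k+\sum_k[Z^k,Z^k]_t+\Sigma_t .
\]
Here $\Sigma_t$ collects the terms of the sum in \eqref{sde} with $|\Delta Z_s|>\rho$ or $\kappa_s\ne o$. On $\{\zeta<\infty\}$ there are finitely many such terms before $\zeta$. The integrand is bounded. Extending it by zero as in the proof of Theorem \ref{main}, we see that the integral is pathwise bounded on $[0,\zeta)$ when $\zeta<\infty$. So $f(X)$ is bounded there. Since $f$ is proper, there is no explosion.

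Conversely, suppose that no development explodes. The developments of $Z_t=t\be_1$ with $\kappa=o$ are the unit speed geodesics, so $M$ is complete. Let $\cM$ be the class of all steps. Point masses in \eqref{super} give $h_n(y)-h_n(x)\le2\ep|\gamma(x,y)|$ near the diagonal, so $(h_n)$ is equicontinuous.

Assume that the second alternative of Lemma \ref{dichotomy} holds. Take a frame $u_0$ at $\xi_0$, and put
\[
u_i=\tau(v_i,o)u_{i-1},\qquad z_i=u_{i-1}^{-1}v_i,\qquad t_i=1-2^{-i},\qquad Z_t=\sum_{i\ge1,\ t_i\le t}z_i .
\]
Let $m_i=\E[z_i\mid v_1,\dots,v_{i-1}]$. Then $\E\sum_i|m_i|\le\E Q$ and $\E\sum_i|z_i-m_i|^2\le\E Q$. Thus $Z$ is a semimartingale on $[0,\infty)$, being the sum of a process of integrable variation and an $L^2$-bounded martingale. Its development with $\kappa=o$ equals $u_i$ on $[t_i,t_{i+1})$. It explodes at time $1$ with positive probability, a contradiction.

Hence $h_n\to0$ locally uniformly for every $\ep$, and Proposition \ref{smoothing} provides $f$.
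\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Assume (iii). A manifold carrying a proper Lipschitz function is complete, so there is no killing. Taylor's formula along geodesics gives \eqref{lyap} with $\rho=1$, so there is no explosion. This proves (i). Clearly (i) implies (ii).

Assume (ii). The development of $\beta\be_1$, where $\beta$ is a real Brownian motion, is a geodesic evaluated at $\beta_t$. Hence $M$ is complete. Take $\rho=1$, and let $\cM$ be the class of symmetric steps.

\emph{Regularity of $h_n$.} Let $\sigma\colon\R\to M$ be a unit speed geodesic and put $p(t)=h_n(\sigma(t))$. By \eqref{super}, $p(t)-\ep t^2$ is locally midpoint concave. It is locally bounded, hence concave. If $a$ is a one-sided derivative of $p$ at $t$, then $0\le p(t+s)\le1+as+\ep s^2$ for all $s\in\R$. Thus $|a|\le2\sqrt\ep$, and every $h_n$ is $2\sqrt\ep$-Lipschitz.

Fix $x$. By concavity along geodesics, the limit $\Lambda(v)=\lim_{t\downarrow0}t^{-1}(h_n(\exp_xtv)-h_n(x))$ exists and is positively homogeneous. Moreover
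\[
h_n(\exp_xv)-h_n(x)\le\Lambda(v)+\ep|v|^2,\qquad \Lambda(v)\le2\sqrt\ep\,|v| .
\]
For small $t$, the midpoint $y_t$ of $\exp_xtv$ and $\exp_xtv'$ is within $o(t)$ of $\exp_x(t(v+v')/2)$, and
\[
h_n(y_t)\ge\tfrac12\big(h_n(\exp_xtv)+h_n(\exp_xtv')\big)-O(t^2).
\]
Hence $\Lambda$ is superadditive, and so concave. By Jensen's inequality, $h_n$ satisfies \eqref{super} for \emph{all} steps, with $2\sqrt\ep$ in place of $\ep$.

\emph{Convergence of $h_n$ to zero.} Assume that the second alternative of Lemma \ref{dichotomy} holds, and put $t_i=1-2^{-i}$. Let $\beta^i$, $i\ge1$, be independent continuous martingales with values in $[-1,1]$, such that $\beta^i=0$ up to $t_{i-1}$ and $\beta^i$ is constant and equal to $\pm1$ from $t_i$ on. We can realize the walk with $v_i=\beta^i_{t_i}\bar v_i$, where $\bar v_i$ is a function of the earlier signs. Define $u_i$ as in the preceding proof, and put
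\[
z_i=u_{i-1}^{-1}\bar v_i,\qquad Z=\sum_iz_i\beta^i .
\]
Since $\E\sum_i|z_i|^2=\E Q<\infty$, this is an $L^2$-bounded continuous martingale on $[0,\infty)$. By It\^o's formula, its development on $[t_{i-1},t_i]$ is obtained from $u_{i-1}$ by following the flow of $z_i^kL_k$ for time $\beta^i_t$. Thus $X_{t_i}=\xi_i$, and $X$ explodes at time $1$ with positive probability. This contradicts (ii).

So $h_n\to0$ locally uniformly for every $\ep$. Proposition \ref{smoothing} gives a smooth proper function satisfying \eqref{lyap}. Its Hessian is at most $2g$, and half of this function satisfies (iii).
\end{proof}

\begin{ex}
On the unit sphere $\mathbb{S}^d\subset\R^{d+1}$ take the projection rule $\gamma(x,y)=y-\langle x,y\rangle x$. Let $E=\{+,-\}$, $o=+$, and
\[
D=(\{|v|\le1\}\times\{+\})\cup(\{|v|<1\}\times\{-\}),\qquad
\ell(v,\pm)=v\pm\sqrt{1-|v|^2}\,x\quad(v\in T_x\mathbb{S}^d).
\]
Let $\tau$ be the transport along the minimal geodesic, and the identity of $T_x\mathbb{S}^d=T_{-x}\mathbb{S}^d$ for antipodal jumps. Every semimartingale has exactly one marking, with $\kappa_t=-$ precisely when $\langle X_{t-},X_t\rangle<0$.

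Fix $U_0$. By Theorem \ref{main}, the $\gamma$-martingales starting at $\pi U_0$ correspond bijectively to the pairs $(Z,\Gamma)$ of the following kind: $Z$ is a local martingale with $Z_0=0$ and $|\Delta Z|\le1$, and $\Gamma\subset(0,\infty)$ is an optional set, finite in bounded intervals, on which $|\Delta Z|<1$. The martingales on the sphere constructed in \cite{Oka} are those with $\Gamma=\varnothing$ and $\sup_t|\Delta Z_t|<1$.
\end{ex}

\section{Appendix: Construction of a smooth exhaustion}\label{appendix}

We keep the notation of Subsection \ref{walks}. The smoothing below is the Riemannian convolution of Greene and Wu \cite{GW}. We have to check that it respects the non-local inequality \eqref{super}.

\begin{lem}\label{convolution}
Let $M$ be complete. Let $h\colon M\to[0,1]$ be continuous, equal to $1$ outside a compact set, and satisfy \eqref{super} for all steps. Then $h$ is a uniform limit of smooth functions $\tilde h\colon M\to[0,1]$, equal to $1$ outside a compact set, with
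\begin{equation}\label{smoothineq}
|d\tilde h|\le3\ep,\qquad \tilde h(\ell(v))\le\tilde h(x)+\langle d\tilde h,v\rangle+3\ep|v|^2\quad(v\in B_\rho\cap T_xM).
\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta$ be a smooth radial probability density supported in the unit ball of $\R^d$. For $|w|\le1$ let $\Theta=\Theta_{\delta,w}$ be the time-$\delta$ flow of $w^kL_k$. Put
\[
h_\delta(\pi u)=\int h(\pi\Theta u)\,\vartheta(w)\,dw=\int h(\exp(\delta uw))\,\vartheta(w)\,dw .
\]
This does not depend on the choice of the frame $u$. For all small $\delta$, the function $h_\delta$ is smooth and equals $1$ outside a fixed compact set $K$. Also $h_\delta\to h$ uniformly. We first show that, for small $\delta$, $h_\delta$ satisfies \eqref{super} with $3\ep$ in place of $\ep$. This is trivial where $h_\delta(x)=1$, so let $x=\pi u\in K$.

Choose $\eta\in(0,\rho/2]$ such that $uz\in\cV$ whenever $\pi u\in K$ and $|z|\le\eta$. Define
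\[
z_w=\begin{cases}(\Theta u)^{-1}\gamma\big(\pi\Theta u,\pi\Theta\varphi(u,z)\big),&|z|\le\eta,\\ z,&\eta<|z|\le\rho.\end{cases}
\]
For small $\delta$, the pair in the first line lies in $\cN$. On $\{|z|\le\eta\}$ the map $z\mapsto z_w$ vanishes at $0$, and it tends to the identity in $C^2$ as $\delta\to0$, uniformly in $u$ and $w$. Let $A$ be its derivative at $0$. For small $\delta$ and all $|z|\le\rho$ we then have
\[
|z_w|\le\rho,\qquad \|A\|\le2,\qquad |z_w-Az|\le\tfrac12|z|^2,\qquad |z_w|^2\le\tfrac32|z|^2 .
\]
So the image $\mu_w$ of a step $\mu$ at $x$ under $uz\mapsto(\Theta u)z_w$ is a step at $\pi\Theta u$, and $c(\mu_w)\le2c(\mu)$. Moreover, for small $\delta$,
\[
h_\delta(\ell(uz))\le\int h\big(\ell((\Theta u)z_w)\big)\,\vartheta(w)\,dw+\ep|z|^2 .
\]
Indeed, for $|z|\le\eta$ the left-hand side equals the integral, since $\ell((\Theta u)z_w)=\pi\Theta\varphi(u,z)$. For $|z|>\eta$ both converge uniformly to $h(\ell(uz))$, by the continuity of $h$ and $\ell$. We integrate this inequality against $\mu$ and apply \eqref{super} to each $\mu_w$. This gives \eqref{super} for $\tilde h=h_\delta$ with the constant $3\ep$.

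Finally, apply this to $\mu=\delta_{tv}$ and to the centered step $\mu=(t\delta_v+\delta_{-tv})/(1+t)$. Dividing by $t$ and letting $t\downarrow0$ yields the two inequalities in \eqref{smoothineq}.
\end{proof}

\begin{prop}\label{smoothing}
Let $M$ be complete. Suppose that for every $\ep>0$ and every compact set $K$ there is a function $h$ as in Lemma \ref{convolution} with $h\le1/4$ on $K$. Then there is a smooth proper function $f\colon M\to[0,\infty)$ satisfying \eqref{lyap}.
\end{prop}

\begin{proof}
By Lemma \ref{convolution} there are smooth functions $f_j\colon M\to[0,1]$ with $f_j\le1/2$ on $K_j$ and $f_j=1$ outside a compact set, which satisfy \eqref{smoothineq} with $2^{-j}$ in place of $3\ep$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,\infty)$. For $v\in B_\rho\cap T_xM$ put $a=\langle df_j,v\rangle+2^{-j}|v|^2$. Then $|a|\le2^{1-j}|v|$, and so
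\[
\psi(f_j(\ell(v)))\le\psi(f_j(x)+a)\le\psi(f_j(x))+\langle d(\psi\circ f_j),v\rangle+C2^{-j}|v|^2 .
\]
Also $|d(\psi\circ f_j)|\le C2^{-j}$, where $C$ depends only on $\psi$. The sum $\sum_{j\ge1}\psi\circ f_j$ is locally finite, and for each $n$ it is at least $n$ outside a compact set. Dividing it by $C$ gives the required function.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Coh} S. Cohen, \emph{G\'eom\'etrie diff\'erentielle stochastique avec sauts I}, Stochastics Stochastics Rep. \textbf{56} (1996), 179--203.

\bibitem{Eme} M. \'Emery, \emph{Stochastic Calculus in Manifolds}, Springer, 1989.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 47--84.

\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

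\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Len} E. Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 171--179.

\bibitem{MP1} L. Mari and L. F. Pessoa, \emph{Duality between Ahlfors--Liouville and Khas'minskii properties for non-linear equations}, Comm. Anal. Geom. \textbf{28} (2020), 395--497.

\bibitem{MP2} L. Mari and L. F. Pessoa, \emph{Maximum principles at infinity and the Ahlfors--Khas'minskii duality: an overview}, arXiv:1801.05263.

\bibitem{MM} A. Mijatovi\'c and V. Mramor, \emph{L\'evy processes on smooth manifolds with a connection}, arXiv:2012.11633.

\bibitem{Oka} F. Okazaki, \emph{Horizontal $\Delta$-semimartingales on orthonormal frame bundles}, arXiv:2105.04824.

\bibitem{Oka24} F. Okazaki, \emph{Probabilistic characterization of weakly harmonic maps with respect to non-local Dirichlet forms}, arXiv:2305.14479.

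\bibitem{Oka26} F. Okazaki, \emph{Stochastic Jacobi fields along discontinuous martingales on Riemannian submanifolds}, arXiv:2608.15379.

\bibitem{Pic} J. Picard, \emph{Calcul stochastique avec sauts sur une vari\'et\'e}, S\'eminaire de Probabilit\'es XXV, Springer, 1991, 196--219.

\bibitem{PE} M. Pontier and A. Estrade, \emph{Rel\`evement horizontal d'une semimartingale c\`adl\`ag}, S\'eminaire de Probabilit\'es XXVI, Springer, 1992, 127--145.

\bibitem{Shi} I. Shigekawa, \emph{On stochastic horizontal lifts}, Z. Wahrsch. Verw. Gebiete \textbf{59} (1982), 211--221.

\bibitem{Tsi} B. S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

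\end{thebibliography}

\end{document}
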